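\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Cycles with many chords via rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How dense can an $n$-vertex graph be if each of its cycles has fewer chords than vertices? Dragani\'c, Methuku, Munh\'a Correia and Sudakov used random walks in almost regular expanders to show that, for large $n$, such a graph has fewer than $n\log^8 n$ edges. We give a short elementary proof of their theorem. It yields the bound $O(n\log^4 n)$, and one further estimate improves this to $O(n\log^2 n)$.

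The main tool is a version of P\'osa's rotation lemma for paths through a prescribed set of vertices. The only results we quote are Hall's theorem and Chernoff's bound.
\end{abstract}

\section{Introduction}
Many questions in extremal graph theory ask which structures must appear in a graph whose number of edges is linear, or nearly linear, in its number of vertices. Cycles with chords have long been a source of such questions. For instance, Bollob\'as~\cite{Bol} showed that a sufficiently large constant average degree guarantees two cycles, the second made of chords of the first. Chen, Erd\H{o}s and Staton~\cite{CES} extended this to any fixed number of nested cycles.

In the same 1996 paper, Chen, Erd\H{o}s and Staton asked how many edges guarantee a cycle $C$ with at least $|C|$ chords, and proved that $2n^{3/2}$ suffice. Dragani\'c, Methuku, Munh\'a Correia and Sudakov~\cite{DMMS} lowered this to $n\log^8 n$ for large $n$. They pass to an almost regular expander and bound its mixing time. They then compare two exponentially small probabilities: that a random walk is self-avoiding, and that it spans few edges.

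Polylogarithmic bounds on the average degree also follow from two later results. One is the theorem of Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM} on edge-disjoint cycles with the same vertex set. The other is the theorem of Letzter, Methuku and Sudakov~\cite{LMS} on nearly Hamilton cycles in nearly regular expanders, which gives the exponent $130$. Christoph, Hunter and Sudakov~\cite{CHS} recently found a simpler and more efficient construction of such cycles, again in expanders whose degrees are asymptotically equal. In another direction, Dragani\'c and Gir\~ao~\cite{DG} showed that a large constant minimum degree forces a cycle of some length $\ell$ with $\ell/(\log \ell)^{O(1)}$ chords.

To our knowledge, the bound of~\cite{DMMS} is the best previous one for the original question. We give a short proof of the following stronger statement.

\begin{theorem}\label{thm:main}
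Let $n\ge2$. Any graph with $n$ vertices and at least $10^6 n\log^4 n$ edges has a cycle $C$ with at least $|C|$ chords.
\end{theorem}

\noindent The proof needs no regularisation, eigenvalues, random walks or connecting lemma. In the concluding remarks we sharpen one count and replace $\log^4 n$ by $\log^2 n$.

\medskip
\noindent\textbf{Overview of the proof.} As in~\cite{DMMS}, we work in an expanding subgraph and use the fact that a sparse random set of vertices still spans many edges. However, we choose the random set $S$ first, and then find a cycle through much of it deterministically.

P\'osa's lemma~\cite{Posa} gives a set $X$ with $|N(X)|\le 2|X|$ such that $X\cup N(X)$ lies on a path. Brandt, Broersma, Diestel and Kriesell~\cite{BBDK} showed that the path can be replaced by a cycle, and rotations were used to find chords in~\cite{DMTT,DG}. In a weak expander, though, the inequality $|N(X)|\le 2|X|$ does not force $X$ to be large. Our observation is that if the cycle only has to contain those vertices of $X\cup N(X)$ which lie in $S$, then the inequality improves to $|N(X)|\le 2|X\cap S|$. As $S$ is sparse, even weak expansion now forces $X$ to contain a quarter of $S$. The edges of $S$ which meet $X$ then provide the chords.

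\medskip
\noindent\textbf{Notation.} Graphs are finite and simple, and logarithms are to base $2$. We write $e(H)$ for the number of edges of a graph $H$ and $\delta(H)$ for its minimum degree. For a vertex set $X$, we write $H[X]$ for the induced subgraph, $e(X)$ for its number of edges, and $N(X)$ for the set of vertices \emph{outside} $X$ with a neighbour in $X$. For a path $P$, the graph $P-X$ is obtained from $P$ by deleting those of its vertices which lie in $X$.

\section{Preliminaries}
We use Chernoff's bound in the following form. Let $B$ be a binomial random variable and let $\mu>0$. If $\mathbb E B\ge\mu$, then $\mathbb P(B\le \mu/2)\le e^{-\mu/8}$. If $\mathbb E B\le\mu$, then $\mathbb P(B\ge 2\mu)\le e^{-\mu/3}$.

\begin{definition}
A \emph{separation} of a graph is a partition $(X,Y,Z)$ of its vertices into three possibly empty sets, such that $|X|\le |Z|$ and no edge joins $X$ to $Z$.
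\end{definition}

\subsection{Finding an expanding subgraph}
Our expander is a minimal dense subgraph. This is a standard device, going back to Mader~\cite{Mader} and to Koml\'os and Szemer\'edi~\cite{KS}. In place of regularity we use an orientation, obtained from Hakimi's criterion~\cite{Hak}.

\begin{lemma}\label{lem:expander}
Let $K$ be a positive integer and let $G$ be an $n$-vertex graph with more than $Kn\log n$ edges. Then $G$ has a subgraph $H$ on $m\ge2$ vertices such that the following hold, where $D=\lfloor K\log m\rfloor+1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\delta(H)\ge D$, and $H$ has an orientation with all out-degrees at most $D$ and all in-degrees at least $K$.
\item Every separation $(X,Y,Z)$ of $H$ satisfies $|X\cup Y|\le 2|Y|\log m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $f(x)=Kx\log x$. Let $H$ be an inclusion-minimal nonempty subgraph with $e(H)>f(|V(H)|)$, and let $m=|V(H)|$. Since $f(1)=0$, we have $m\ge2$.

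(i) Deleting a vertex and using minimality gives
\[
\delta(H)>f(m)-f(m-1)=K\log m+K(m-1)\log\Big(1+\frac1{m-1}\Big)\ge K\log m+K,
\]
so $\delta(H)\ge D+K$. Also $e(U)\le D|U|$ for every $U\subseteq V(H)$. For proper subsets this is immediate from minimality, and for $U=V(H)$ deleting an edge gives $e(H)-1\le f(m)<Dm$. By Hall's theorem, applied with $D$ copies of each vertex, we can assign every edge to one of its ends so that no vertex receives more than $D$ edges. Direct each edge away from that end. All out-degrees are at most $D$, and hence all in-degrees are at least $K$.

(ii) Let $u=|X\cup Y|$. We may assume that $X$, and hence $Z$, is nonempty. Every edge lies inside one of the proper subsets $X\cup Y$ and $Y\cup Z$, so minimality gives $m\log m<u\log u+(m-u+|Y|)\log m$. That is,
\begin{equation}\label{eq:separation}
u\log(m/u)<|Y|\log m.
\end{equation}
If $|Y|\ge|X|$, then $u\le 2|Y|$ and we are done. Otherwise $|Y|<|X|\le|Z|$, so $u\le 2m/3$. Then $\log(m/u)>1/2$, and (ii) follows from~\eqref{eq:separation}.
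\end{proof}

\section{Proof}
Section~\ref{sec:rotations} contains the rotation lemma, which makes no assumption on expansion. In Section~\ref{sec:random} we choose the set to which it will be applied, and in Section~\ref{sec:together} we count the chords.

\subsection{Cycles through a prescribed set}\label{sec:rotations}
For $S=V(H)$, the next lemma is essentially the form of P\'osa's lemma given in~\cite{BBDK}. To handle a general $S$, we allow the end of the path to pick up and to discard vertices outside $S$ between rotations.

\begin{lemma}\label{lem:rotation}
Let $H$ be a graph and let $S\subseteq V(H)$ be nonempty with $\delta(H[S])\ge2$. Then there is a set $X\subseteq V(H)$ meeting $S$ such that $|N(X)|\le 2|X\cap S|$ and some cycle of $H$ contains all of $S\cap(X\cup N(X))$.
\end{lemma}
\begin{proof}
Let $P$ be a path containing as many vertices of $S$ as possible. It contains at least two, so we may assume that its ends are distinct vertices $r,v\in S$. Call a set $X\subseteq V(H)\setminus\{r\}$ \emph{good} if
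\begin{enumerate}[(a)]
\item $P-X$ has at most $|X\cap S|$ components, and
\item for every $x\in X$ there is a path $P_x$ from $r$ to $x$ which contains $S\cap V(P)$, such that $P_x-X$ and $P-X$ are the same graph.
\end{enumerate}
The set $\{v\}$ is good. Let $X$ be a maximal good set. It meets $S$ by (a), and $X\cap S\subseteq V(P)$ by (b) and the choice of $P$.

\begin{claim}
Every $y\in N(X)$ is an end of a component of $P-X$.
\end{claim}
\begin{proof}[Proof of claim]
Suppose not, and let $x\in X$ be a neighbour of $y$. We will find a larger good set. The equalities in (b) persist when $X$ grows, so we only need to check (b) for the added vertices.

If $y$ is not on $P$, then by (b) it is not on $P_x$. Extending $P_x$ by the edge $xy$ shows that $X\cup\{y\}$ is good.

Otherwise $y$ is an internal vertex of a component $I$ of $P-X=P_x-X$. Let $z_1,z_2,\dots$ be the vertices following $y$ on $P_x$, and let $z_j$ be the first of them which lies in $S$ or is an end of $I$. Put $X'=X\cup\{z_1,\dots,z_j\}$. For $1\le i\le j$, follow $P_x$ from $r$ to $y$, take the edge $yx$, and then follow $P_x$ backwards to $z_i$. This gives a path
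\[
P_{z_i}=r\,\cdots\,y\;x\,\cdots\,z_i .
\]
It omits from $P_x$ only the vertices $z_1,\dots,z_{i-1}$, none of which is in $S$. Moreover $P_{z_i}-X'=P_x-X'=P-X'$, so $X'$ satisfies (b). Deleting $z_1,\dots,z_j$ either shortens $I$ or splits it in two, and in the second case $z_j\in S$. So $X'$ also satisfies (a).
\end{proof}

By the claim and (a), we have $|N(X)|\le2|X\cap S|$ and $N(X)\subseteq V(P)$. Thus the set $T=S\cap(X\cup N(X))$ lies on $P$, and hence on every $P_x$. Since $\delta(H[S])\ge2$, we have $|T|\ge3$.

Starting from $r$, let $y$ be the first vertex of $P$ in $X\cup N(X)$. As $r\notin X$, we have $y\in N(X)$, so $y$ has a neighbour $x\in X$. The segment of $P$ from $r$ to $y$ avoids $X$, so it is also an initial segment of $P_x$. Therefore $T$ lies on the segment of $P_x$ from $y$ to $x$, and the edge $xy$ closes this segment into the required cycle.
\end{proof}

\subsection{Choosing a random set}\label{sec:random}
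Next we find a set which spans many edges and has few vertices on the smaller side of every separation.

\begin{lemma}\label{lem:random}
Let $H,m,K,D$ be as in Lemma~\ref{lem:expander}, with $K\ge10^5\log^3 m$, and let $p=1/(24\log^2 m)$. Then there is a set $S\subseteq V(H)$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|S|\ge pm/2$ and $\delta(H[S])\ge pD/2\ge2$;
\item $|X\cap S|\le |Y|/3$ for every separation $(X,Y,Z)$ of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Orient $H$ as in Lemma~\ref{lem:expander}, and put each vertex in $S$ independently with probability $p$. Note that $pm\ge pD\ge100\log m$. By Chernoff's bound, with probability at least $1-(2m+1)e^{-pD/8}>0$ we have $|S|\ge pm/2$, and every vertex has at least $pD/2$ neighbours and at most $2pD$ out-neighbours in $S$. Fix such an $S$. It satisfies (i).

For (ii), count the edges whose head is in $X\cap S$. There are at least $K|X\cap S|$ of them, and their tails lie in $X\cup Y$. By Lemma~\ref{lem:expander}(ii) and $D\le2K\log m$,
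\[
K|X\cap S|\le 2pD\,|X\cup Y|\le 8pK|Y|\log^2 m=K|Y|/3.\qedhere
\]
\end{proof}

\subsection{Putting everything together}\label{sec:together}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:expander} with $K=\lceil10^5\log^3n\rceil$ to obtain $H$, then Lemma~\ref{lem:random} to obtain $S$, and then Lemma~\ref{lem:rotation} to obtain a set $X$ and a cycle $C$ in $H$. Put $Y=N(X)$, $Z=V(H)\setminus(X\cup Y)$ and $s=|X\cap S|$, so that $s>0$ and $|Y|\le2s$.

If $|X|\le|Z|$, then Lemma~\ref{lem:random}(ii) gives $s\le|Y|/3\le 2s/3$, which is impossible. So $(Z,Y,X)$ is a separation, and the same lemma gives $|Z\cap S|\le 2s/3$. Hence $|S|\le s+2s+2s/3<4s$, and so $s\ge pm/8$.

The cycle $C$ contains the $s$ vertices of $X\cap S$ together with all their neighbours in $S$. Therefore
\begin{equation}\label{eq:edges}
e(V(C))\ge\frac12\cdot\frac{pm}{8}\cdot\frac{pD}{2}=\frac{p^2Dm}{32}.
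\end{equation}
The right-hand side is at least $Km/(32\cdot24^2\log^3m)\ge2m\ge2|C|$. All but $|C|$ of these edges are chords of $C$.
\end{proof}

\section*{Concluding remarks}
The double count in Lemma~\ref{lem:random} is wasteful when $H$ is far from regular. A more careful count saves two logarithmic factors. This reaches the order $n\log^2n$, which was identified in~\cite{DMMS} as a barrier for the random walk approach.

\begin{proposition}
Let $n\ge2$ and $t\ge1$. Any graph with $n$ vertices and at least $10^6\,tn\log^2n$ edges has a cycle $C$ with at least $t|C|$ chords.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:expander} with $K=\lceil10^5t\log n\rceil$, and now let $p=1/(30\log m)$. It suffices to find a set $S$ with properties (i) and (ii) of Lemma~\ref{lem:random}. Indeed, \eqref{eq:edges} then follows as before and gives $e(V(C))\ge Km/(32\cdot30^2\log m)\ge(t+1)|C|$.

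At each vertex, mark exactly $K$ incoming edges. Put each vertex in $S$ independently with probability $p$. Let $a(w)\le D$ be the number of marked edges with tail $w$, and let $b(w)$ be the number of these whose head is in $S$. Then $\mathbb E\,2^{b(w)}=(1+p)^{a(w)}\le2^{2pa(w)}$. By Markov's inequality, with probability at least $1/2$ we have
\begin{equation}\label{eq:moment}
\sum_{w\in V(H)}2^{\,b(w)-2pa(w)}\le2m.
\end{equation}
We still have $pD\ge100\log m$, so (i) fails with probability at most $(m+1)e^{-pD/8}<1/2$. Fix an $S$ satisfying both (i) and~\eqref{eq:moment}.

Let $(X,Y,Z)$ be a separation with $X\neq\emptyset$, and put $U=X\cup Y$ and $u=|U|\le2|Y|\log m$. A marked edge with tail in $X$ has its head in $U$, so
\[
\sum_{w\in U}a(w)\le Ku+D|Y|\le4K|Y|\log m.
\]
By the convexity of $2^x$, together with~\eqref{eq:moment} and~\eqref{eq:separation},
\[
\sum_{w\in U}\big(b(w)-2pa(w)\big)\le u\log(2m/u)\le3|Y|\log m.
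\]
Counting the marked edges with head in $X\cap S$ now gives (ii):
\[
K|X\cap S|\le\sum_{w\in U}b(w)\le(8pK+3)|Y|\log m\le K|Y|/3.\qedhere
\]
\end{proof}

We do not know whether $O(n)$ edges suffice, as asked in~\cite{DMMS}. Our argument stops at $n\log^2n$ for the following reason. The density $p$ of $S$ has to be below the expansion rate, which is of order $1/\log m$, while~\eqref{eq:edges} needs $D$ to be at least of order $p^{-2}$.

\end{document}
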